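# Daniell–Stone and Kolmogorov extension theorems without convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Denk, Kupper and Nendel proved Daniell–Stone and Kolmogorov extension theorems for convex expectations. We determine exactly which increasing functionals admit their extension: the answer is a single Fatou inequality on the original function space. The condition can be checked on arbitrarily small perturbations, and so the extension theorem holds for all semiconvex functionals. We also prove a Kolmogorov theorem over Polish spaces that assumes only monotonicity, consistency and continuity from above of the marginals. Examples show that the hypotheses are sharp.

## 1. Introduction

### 1.1 Setting

Let $M$ be a vector lattice of bounded real functions on a nonempty set $\Omega$, containing the constants and equipped with the supremum norm. Let $\mathcal L$ be the space of bounded $\sigma(M)$-measurable functions. Let $M_\delta$ be the set of bounded pointwise limits of decreasing sequences in $M$. Sequences of functions are uniformly bounded unless stated otherwise.

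Throughout, $E\colon M\to\mathbb R$ is increasing. It is an *expectation* if it also preserves constants, which we do not require. Continuity from above or below *on a class* refers to monotone sequences whose terms and limit lie in that class. Put
$$
E_\delta(u)=\inf\{E(g):g\in M,\ g\ge u\},\qquad
E_*(X)=\sup\{E_\delta(u):u\in M_\delta,\ u\le X\}.
$$
A **capacity extension** of $E$ is an increasing extension to $\mathcal L$ that is continuous from below on $\mathcal L$ and continuous from above on $M_\delta$.

### 1.2 Previously known results

The main theorem of Denk, Kupper and Nendel [7, Theorem 3.10] states that a **convex** expectation that is continuous from above has a unique capacity extension, namely $E_*$. This extension has a dual representation by probability measures. They deduce a Kolmogorov theorem for convex marginals [7, Theorem 4.6] and construct convex Markov processes [7, Theorem 5.6].

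Later work treats unbounded functions (Bartl–Cheridito–Kupper [2], Erreygers [9]), conditional expectations (Bartl [1]) and càdlàg paths ([9], Criens–Kupper [5]). These existence and representation results keep convexity and rest on duality. The other classical sufficient condition is Choquet's strong subadditivity, or submodularity [3].

Less is known for general increasing functionals.

- Peng [13] assembles consistent marginals into a functional on cylinder functions. That construction does not establish monotone continuity.
- For continuous functions over compact state spaces, this continuity follows from Dini's theorem; compare Epstein–Wang [8].
- Goubault-Larrecq [10] proves projective limit theorems for valuations, hyperspaces, and sublinear and superlinear previsions.
- Nendel [12], extending Delbaen [6], characterizes monotone continuity on $C_b$ of a Polish space as semicontinuity in the mixed topology.

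### 1.3 New results

The exact substitute for convexity is the following condition on the normed lattice $M$:

**(W)** $\ \liminf_n E(g_n-h_n)\ge\lim_n E(g_n)$ whenever $(g_n)\subset M$ is bounded and decreasing, and $0\le h_n\to0$ weakly in $M$.

**Theorem 1 (Daniell–Stone).** *For an arbitrary increasing $E\colon M\to\mathbb R$, the following are equivalent.*

- (a) *$E$ has a capacity extension.*
- (b) *For all bounded sequences $(f_n),(g_n)\subset M$ with $(g_n)$ decreasing,*
$$\lim g_n\le\liminf f_n\ \text{ pointwise}\quad\Longrightarrow\quad \lim E(g_n)\le\liminf E(f_n).$$
- (c) *$E$ is continuous from above, and $E_\delta$ is continuous from below on $M_\delta$.*
- (d) *$E$ is continuous from above and satisfies* (W).

*The extension is then unique and equals $E_*$.*

Choquet's capacitability theorem assumes continuity from below. Theorem 1 derives it, on the whole σ-algebra, from a condition on $M$ alone.

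Call $E$ **semiconvex** if for each $R>0$ there is a nondecreasing $\rho_R\colon[0,\infty)\to[0,\infty)$ with $\rho_R(0+)=0$ such that
$$
E(\lambda f+(1-\lambda)g)\le\lambda E(f)+(1-\lambda)E(g)+\lambda(1-\lambda)\|f-g\|\,\rho_R(\|f-g\|)\tag{1}
$$
for $\|f\|,\|g\|\le R$ and $\lambda\in[0,1]$. Convex functionals are semiconvex. So are functionals whose Fréchet derivative is uniformly continuous on bounded sets, and real-valued suprema of families with common moduli $\rho_R$.

More generally, define
$$
\Delta_R(r)=\inf_{\eta>0}\ \sup\Big(E(g)-\max_{i\le m}E(g-h_i)\Big),
$$
where the supremum runs over $m\ge1$ and $g,h_1,\dots,h_m\in M$ with $\|g\|\le R$, $0\le h_i\le r$ and $\frac1m\sum_i h_i\le\eta$.

**Theorem 2 (local criterion).** *Suppose that $E(f+\varepsilon)\downarrow E(f)$ as $\varepsilon\downarrow0$ for all $f\in M$, and that*
$$\liminf_{r\downarrow0}\Delta_R(r)/r=0\quad\text{for every }R>0.\tag{2}$$
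*Then* (W) *holds. These hypotheses are satisfied if $E$ is semiconvex. They are also satisfied if $E$ is uniformly continuous on bounded sets and either quasiconvex or submodular. In all these cases, $E$ has a capacity extension if and only if it is continuous from above.*

For the Kolmogorov theorem, let $S$ be a nonempty Polish space and $I$ any nonempty set. For each finite nonempty $J\subset I$, let $M_J$ be a vector lattice of bounded functions on $S^J$ that contains the constants and generates the Borel σ-algebra. Regard its elements as functions on $\Omega=S^I$, and assume $M_K\subset M_J$ for $K\subset J$.

Let $E_J\colon M_J\to\mathbb R$ be increasing and *consistent*, meaning $E_J|_{M_K}=E_K$. They define a functional $E$ on $M=\bigcup_JM_J$, and $\sigma(M)$ is the product σ-algebra. We write $USC_b$ and $B_b$ for the bounded upper semicontinuous and bounded Borel functions.

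**Theorem 3 (Kolmogorov).** *Suppose that every $E_J$ is continuous from above.*

- (i) *Assume that $(M_J)_\delta=USC_b(S^J)$ for all $J$ (for example, $M_J=C_b(S^J)$), or that $M_J=B_b(S^J)$ for all $J$. Then $E$ is continuous from above. Consequently, $E_*$ is the unique increasing functional on $\mathcal L$ with marginals $E_J$ that is continuous from above on $M_\delta$ and inner regular with respect to $M_\delta$.*
- (ii) *For arbitrary $M_J$, the functional $E$ has a capacity extension if and only if it satisfies* (W). *In particular, it has one if the $E_J$ are semiconvex with moduli independent of $J$.*

Part (i) assumes no convexity, domination, translation invariance or norm continuity. The case $\rho_R=0$ of Theorems 2 and 3(ii) recovers existence and uniqueness in [7, Theorems 3.10 and 4.6]. The dual representation of [7] forces convexity, so it cannot be retained in general.

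To my knowledge, the characterization in Theorem 1, the local criterion with its semiconvex case, and Theorem 3 in this generality are new. Section 5 removes convexity from the construction of Markov processes, and Section 6 proves sharpness.

## 2. Proof of Theorem 1

The class $M_\delta$ is stable under sums, positive multiples, finite maxima and bounded countable infima. The first lemma is [7, Lemma 3.9].

**Lemma 4.** *If $E$ is continuous from above, then $E_\delta$ is continuous from above on $M_\delta$.*

*Proof.* Let $g_k\in M$ decrease to $u\in M_\delta$. If $u\le f\in M$, then $g_k\vee f\downarrow f$, so $\lim E(g_k)\le E(f)$. Hence $E(g_k)\downarrow E_\delta(u)$.

Now let $u_n\downarrow u$ in $M_\delta$, and choose $g_{n,k}\in M$ with $g_{n,k}\downarrow u_n$ as $k\to\infty$. Then $g_k=\min_{n\le k}g_{n,k}$ satisfies $g_k\ge u_k$ and $g_k\downarrow u$. The first part applies. ∎

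### 2.1 A Lusin lemma

Let $\mathcal K=\mathcal K(M)=\{K\subset\Omega:1_K\in M_\delta\}$. This class is stable under finite unions and countable intersections. It contains $\{f\ge r\}$ and $\{f\le r\}$ for $f\in M$, because
$$(1-n(r-f)^+)^+\downarrow1_{\{f\ge r\}}.$$

Say that $L\in\mathcal K$ **splits** $B\subset\Omega$ if both $L\cap B$ and $L\setminus B$ belong to $\mathcal K$. Every subset of $L$ belonging to $\mathcal K$ then splits $B$ too.

Given $u\in M_\delta$, constants $a\le u\le b$ and $K\in\mathcal K$, write
$$u_K=u1_K+a1_{\Omega\setminus K}=u\wedge\big(a+(b-a)1_K\big)\in M_\delta .$$

**Lemma 5.** *Assume* (c). *Let $a\le u\in M_\delta$, $t<E_\delta(u)$ and $B_1,B_2,\ldots\in\sigma(M)$. Then some $L\in\mathcal K$ splits every $B_j$ and satisfies $E_\delta(u_L)>t$.*

The proof follows the pattern of the theorems of Egorov and Lusin. It tracks the value of the set that is kept and never estimates the set that is removed, so it needs no subadditivity.

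*Proof.* Put $c(K)=E_\delta(u_K)$. By (c) and Lemma 4, $c$ is continuous from above and from below on $\mathcal K$. Call $B$ *good* if, whenever $K\in\mathcal K$ and $s<c(K)$, some $L\in\mathcal K$ with $L\subset K$ and $c(L)>s$ splits $B$.

*Countably many good sets $B_j$ can be split at once.* Take $s<s'<c(K)$. Choose successively $K\supset L_1\supset L_2\supset\cdots$ such that $L_j$ splits $B_j$ and $c(L_j)>s'$. Then $L=\bigcap_jL_j$ splits every $B_j$, and $c(L)\ge s'>s$.

*Good sets form a σ-algebra.* They are clearly stable under complements. Let $B=\bigcup_jB_j$ with each $B_j$ good, and take $L$ as above. Then $L\setminus B=\bigcap_j(L\setminus B_j)\in\mathcal K$. The sets
$$L'_n=(L\setminus B)\cup\bigcup_{j\le n}(L\cap B_j)$$
belong to $\mathcal K$, split $B$ and increase to $L$. Thus $c(L'_n)>s$ for some $n$.

*The sets $B=\{f\ge r\}$, $f\in M$, are good.* Indeed, the sets $K\cap(B\cup\{f\le r-1/n\})$ split $B$ and increase to $K$.

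So every set in $\sigma(M)$ is good. Apply the first step with $K=\Omega$. ∎

### 2.2 Equivalence of (a), (b) and (c)

**(a)⇒(b).** If $\bar E$ is a capacity extension, then
$$\lim E(g_n)=\bar E(\lim g_n)\le\bar E(\liminf f_n)=\lim_n\bar E\big(\inf_{k\ge n}f_k\big)\le\liminf E(f_n).$$

**(b)⇒(c).** Constant sequences $(f_n)$ give continuity from above. Let $u_n\uparrow u$ in $M_\delta$ and $t>\lim E_\delta(u_n)$. Choose $f_n\in M$ with $u_n\le f_n\le\sup u$ and $E(f_n)<t$. Choose $g_n\in M$ with $g_n\downarrow u$. Then (b) gives $E_\delta(u)\le t$.

**(c)⇒(a).** We have $E_*=E_\delta$ on $M_\delta$, so by Lemma 4 only continuity from below needs proof. Let $X_n\uparrow X$ in $\mathcal L$ and $t<E_*(X)$. Choose $u\in M_\delta$ with $u\le X$ and $E_\delta(u)>t$. Since $u-1/k\uparrow u$, condition (c) lets us assume $u<X$ everywhere.

The sets $B_n=\{X_n\ge u\}$ then increase to $\Omega$. Take a constant $a\le u\wedge X_1$ and let $L$ be given by Lemma 5. We have $u_{L\cap B_n}\uparrow u_L$ in $M_\delta$, and $u_{L\cap B_n}\le X_n$. By (c),
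$$\lim E_*(X_n)\ge\lim E_\delta(u_{L\cap B_n})=E_\delta(u_L)>t.$$

### 2.3 Condition (d)

We use a compactification, as Delbaen [6] does for convex functionals. Let $e(\omega)=(f(\omega))_{f\in M}$, and let $\hat\Omega$ be the closure of $e(\Omega)$ in $\mathbb R^M$. It is compact. Write $\hat f$ for the coordinate function indexed by $f$. By density, $f\mapsto\hat f$ is an isometric vector lattice isomorphism onto a sublattice $\hat M\subset C(\hat\Omega)$. Put $\hat E(\hat f)=E(f)$.

By Hahn–Banach, the Riesz representation theorem and dominated convergence,
$$h_n\to0\text{ weakly in }M\iff (h_n)\text{ is bounded and }\hat h_n\to0\text{ pointwise on }\hat\Omega.\tag{3}$$

**Lemma 6.** *$E$ satisfies* (W) *if and only if $\hat E$ satisfies the equivalent conditions* (a)–(c) *on $\hat\Omega$.*

*Proof.* Assume (W). Let $(g_n)$ be decreasing and $\lim\hat g_n\le\liminf\hat f_n$. By (3), $h_n=(g_n-f_n)^+$ is weakly null. Since $g_n-h_n\le f_n$, condition (b) holds for $\hat E$. Conversely, apply (b) with $f_n=g_n-h_n$. ∎

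**(b)⇒(d).** Continuity from above was shown in §2.2. For (W), take $f_n=g_n-h_n$.

**(d)⇒(b).** Let $f_n,g_n$ be as in (b), with a common lower bound $a$. Put $u=\lim\hat g_n$ and take $t<\lim E(g_n)=\hat E_\delta(u)$. The set
$$B=\{u\le\liminf\hat f_n\}\in\sigma(\hat M)$$
contains $e(\Omega)$. By Lemmas 6 and 5, some $L\in\mathcal K(\hat M)$ splits $B$ and has $\hat E_\delta(u_L)>t$.

Both $E$ and $\hat E$ are continuous from above. Lemma 4 therefore gives $\hat E_\delta(v)=E_\delta(v\circ e)$ for all $v\in\hat M_\delta$. Since $u_L$ and $u_{L\cap B}$ agree on $e(\Omega)$, we get $\hat E_\delta(u_{L\cap B})>t$.

Finally, $u_{L\cap B}\le\liminf\hat f_n$ on all of $\hat\Omega$. Condition (b) for $\hat E$ yields $\liminf E(f_n)>t$.

### 2.4 Uniqueness

As in [7], we use the functional form of Choquet's theorem ([4]; see also [2, §2]):

> Let $\Phi$ be an increasing real functional on all bounded functions on $\Omega$. Suppose it is continuous from below, and continuous from above on $M_\delta$. Then $\Phi(X)=\sup\{\Phi(u):u\in M_\delta,\ u\le X\}$ for every bounded $M$-Souslin function $X$, and in particular for every $X\in\mathcal L$.

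Here $M$-Souslin means of the form $\sup_{\sigma\in\mathbb N^{\mathbb N}}\inf_n f_{\sigma|n}$ with all $f_{\sigma|n}\in M$.

Given a capacity extension $\bar E$, put $\Phi(Y)=\inf\{\bar E(Z):Y\le Z\in\mathcal L\}$. If $Y_n\uparrow Y$, choose $Z_n\in\mathcal L$ with $Y_n\le Z_n\le\sup Y$ and $\bar E(Z_n)\le\Phi(Y_n)+1/n$. Then
$$\Phi(Y)\le\bar E(\liminf Z_n)\le\lim\Phi(Y_n).$$
So Choquet's theorem applies, and $\bar E=\Phi=E_*$ on $\mathcal L$. This completes the proof of Theorem 1. ∎

**Remark.** The same argument shows that $E_*$ is continuous from below on bounded $M$-Souslin functions. Since $E_*(X)=\sup_kE_*(X\wedge k)$, this extends to all $(-\infty,\infty]$-valued $M$-Souslin functions that are bounded below.

## 3. Proof of Theorem 2

### 3.1 The criterion

The hypotheses are unchanged on passing to $\hat E$. By Lemma 6 we may therefore work on $\hat\Omega$, drop the hats, and prove (c). Continuity from above follows from Dini's theorem and $E(f+\varepsilon)\downarrow E(f)$.

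Fix $R,r>0$. We claim that, for every integer $N\ge1$,
$$
\lim_nE_\delta(u_n)\ge E_\delta(u)-N\Delta_R(r)\tag{4}
$$
whenever $u_n\uparrow u$ in $M_\delta$, $|u_n|\le R$ and $u_n\ge u-Nr$.

*The case $N=1$.* Let $t>\lim E_\delta(u_n)$. Choose $f_n\in M$ with $f_n\ge u_n$ and $E(f_n)<t$. Choose $g_k\in M$ with $g_k\downarrow u$ and $\|g_k\|\le R$.

For fixed $n$, we have $f_n\vee(g_k-r)\downarrow f_n$ as $k\to\infty$. Passing to a subsequence of $(g_k)$ and enlarging $f_n$, we may thus assume $f_n\ge g_n-r$, still with $E(f_n)<t$.

Put $h_n=(g_n-f_n)^+$. Then $0\le h_n\le r$ and $h_n\le g_n-u_n\to0$ pointwise, so $(h_n)$ is weakly null by (3). Let $\eta>0$. Mazur's lemma, with the weights perturbed to be rational, gives indices $n_1,\dots,n_m$, repetitions allowed, such that $\frac1m\sum_ih_{n_i}\le\eta$.

For $g=g_{\max_in_i}$ we have $g-h_{n_i}\le f_{n_i}$. Hence
$$E(g)-\max_iE(g-h_{n_i})\ge E_\delta(u)-t.$$
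As $\eta$ was arbitrary, $\Delta_R(r)\ge E_\delta(u)-t$. This proves (4) for $N=1$.

*The induction step.* Let $N\ge2$ and $v_k=u_k\vee(u-r)$. For fixed $k$, the sequence $(u_n\wedge v_k)_{n\ge k}$ increases to $v_k$, and
$$u_n\wedge v_k\ge u_k\ge v_k-(N-1)r .$$
By induction, $\lim_nE_\delta(u_n)\ge E_\delta(v_k)-(N-1)\Delta_R(r)$. Let $k\to\infty$ and apply the case $N=1$ to $v_k\uparrow u$. This proves (4).

Now let $u_n\uparrow u$ be any sequence in $M_\delta$ with $|u_n|\le R$. Then (4) applies with $N=\lceil2R/r\rceil$. By (2), $N\Delta_R(r)$ can be made arbitrarily small. This proves (c).

### 3.2 The three classes

Let $g,h_i,\eta$ be as in the definition of $\Delta_R(r)$, with $r\le1$. Put $\bar h=\frac1m\sum_ih_i$.

*Semiconvex functionals.* For $\|f\|\le R+1$, $\|h\|\le1$ and $0<\lambda\le1$, inequality (1) gives
$$
\frac{E(f+\lambda h)-E(f)}\lambda\le E(f+h)-E(f)+\|h\|\rho_{R+2}(\|h\|).\tag{5}
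$$
Taking $h=1$ and using monotonicity, we see that $E$ is Lipschitz on the ball of radius $R+1$, with some constant $C$. The Clarke directional derivative
$$p(h)=\limsup_{f\to g,\ \lambda\downarrow0}\frac{E(f+\lambda h)-E(f)}\lambda$$
is therefore sublinear, with $|p(h)|\le C\|h\|$. By (5),
$$
-C\eta\le p(-\bar h)\le\frac1m\sum_ip(-h_i)\le\max_iE(g-h_i)-E(g)+r\rho_{R+2}(r).
$$
Thus $\Delta_R(r)\le r\rho_{R+2}(r)=o(r)$.

*Quasiconvex functionals.* The sublevel sets of $E$ are convex, so $\max_iE(g-h_i)\ge E(g-\bar h)\ge E(g-\eta)$. Uniform continuity gives $\Delta_R(r)=0$.

*Submodular functionals.* Here $E(f\vee f')+E(f\wedge f')\le E(f)+E(f')$. Repeatedly replacing pairs by their maximum and minimum sorts the $h_i$ into $h_{(1)}\ge\dots\ge h_{(m)}$. This preserves $\sum_ih_i$ and does not increase $\sum_iE(g-h_i)$. Since $h_{(i)}\le\sqrt\eta$ for $i\ge m\sqrt\eta$,
$$
E(g)-\max_iE(g-h_i)\le E(g)-E(g-\sqrt\eta)+\sqrt\eta\,\big(E(R)-E(-R-1)\big).
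$$
Uniform continuity again gives $\Delta_R(r)=0$.

In all three cases $E$ is norm continuous, so $E(f+\varepsilon)\downarrow E(f)$. The last assertion of Theorem 2 follows from Theorem 1. ∎

## 4. Proof of Theorem 3

### 4.1 A projective limit lemma

Let $Z_n$ be Polish spaces and $p_n\colon Z_{n+1}\to Z_n$ continuous maps. A *thread* is a sequence $(z_n)$ with $p_n(z_{n+1})=z_n$. For $k\le n$, write $p_{k,n}\colon Z_n\to Z_k$ for the composite map.

**Lemma 7.** *Let $\Phi_n\colon USC_b(Z_n)\to\mathbb R$ be increasing and continuous from above, with $\Phi_{n+1}(u\circ p_n)=\Phi_n(u)$. Let $f_n\in USC_b(Z_n)$ and $f\in USC_b(Z_1)$ have a common lower bound $a$. Suppose that $f_{n+1}\le f_n\circ p_n$, and that $\inf_nf_n(z_n)\le f(z_1)$ for every thread. Then $\inf_n\Phi_n(f_n)\le\Phi_1(f)$.*

The classical proof of Kolmogorov's theorem discards sets of small measure and adds up the errors. That step is unavailable here. We replace it by a minimality argument, followed by the argument of Bourbaki's Mittag-Leffler theorem.

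*Proof.* Put $t=\inf_n\Phi_n(f_n)$. Let $\mathcal T$ be the set of sequences $(u_n)$ with $u_n\in USC_b(Z_n)$ and
$$a\le u_n\le f_n,\qquad u_{n+1}\le u_n\circ p_n,\qquad\Phi_n(u_n)\ge t\qquad(n\ge1),$$
ordered coordinatewise. It contains $(f_n)$.

*Step 1: a minimal element.* On a second countable space, the infimum of a family of upper semicontinuous functions is the infimum of a countable subfamily, by the Lindelöf property. Apply this in each of the countably many coordinates. The infimum of any nonempty chain in $\mathcal T$ is then the limit of a decreasing sequence from that chain. It belongs to $\mathcal T$ by continuity from above. Zorn's lemma gives a minimal element $(u_n)$.

*Step 2: lifting.* Let $U\subset Z_n$ be open and $r\ge a$. We claim:
$$
u_n>r\text{ somewhere in }U\quad\Longrightarrow\quad u_{n+1}>r\text{ somewhere in }p_n^{-1}(U).\tag{6}
$$
Suppose not. Let $v=u_n\wedge r$ on $U$ and $v=u_n$ off $U$. Then $v$ is upper semicontinuous, $a\le v\le u_n$, $v\ne u_n$ and $u_{n+1}\le v\circ p_n$. Hence $\Phi_n(v)\ge\Phi_{n+1}(u_{n+1})\ge t$. Replacing $u_n$ by $v$ contradicts minimality.

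*Step 3: $u_1\le f$.* Suppose that $u_1(x_1)>r>f(x_1)$. Put $U_1=\{f<r\}$, an open set, and fix complete metrics on the $Z_n$. Using (6), choose recursively points $x_n$ with $u_n(x_n)>r$ and open neighbourhoods $U_n$ of $x_n$ such that
$$\overline{U_{n+1}}\subset p_n^{-1}(U_n),\qquad\operatorname{diam}p_{k,n+1}(U_{n+1})\le1/n\quad(k\le n+1).$$

For fixed $k$, the sets $p_{k,n}(U_n)$ decrease and their diameters tend to zero. So $p_{k,n}(x_n)$ converges to some $z_k\in\overline{U_k}$. By continuity $(z_k)$ is a thread, and $z_1=p_1(z_2)\in U_1$.

Moreover, $u_k(p_{k,n}(x_n))\ge u_n(x_n)>r$. Upper semicontinuity gives $f_k(z_k)\ge u_k(z_k)\ge r$ for every $k$. Thus $f(z_1)\ge r$, contradicting $z_1\in U_1$.

Hence $u_1\le f$, and $\Phi_1(f)\ge\Phi_1(u_1)\ge t$. ∎

For the rest of this section, let $f_n\downarrow f$ in $M$. Choose finite sets $J_1\subset J_2\subset\cdots$ with $f\in M_{J_1}$ and $f_n\in M_{J_n}$. Let $Z_n=S^{J_n}$, with the coordinate projections $p_n$. Every thread comes from a point of $S^I$, so
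$$f_n(z_n)\downarrow f(z_1)\quad\text{along every thread.}\tag{7}$$

### 4.2 Part (i)

If $(M_J)_\delta=USC_b(S^J)$, take $\Phi_n=(E_{J_n})_\delta$. By Lemma 4, these functionals are continuous from above and consistent. Lemma 7 and (7) give $E(f_n)\downarrow E(f)$.

Suppose instead that $M_J=B_b(S^J)$. A Borel map from a Polish space to a second countable space becomes continuous in some finer Polish topology with the same Borel sets [11, Theorem 13.11]. Refine the topologies of $Z_1,Z_2,\dots$ in turn so that $f$, all $f_n$ and all $p_n$ are continuous. Now apply Lemma 7, with $\Phi_n$ the restriction of $E_{J_n}$.

Thus $E$ is continuous from above. By Lemma 4, $E_\delta$ is its unique extension to $M_\delta$ that is continuous from above. Inner regularity then determines the extension $E_*$ to $\mathcal L$. ∎

### 4.3 Part (ii)

Necessity follows from Theorem 1. Assume (W). By Theorem 1, it suffices to show $\lim E(f_n)\le E(f)$.

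The Borel σ-algebra of $Z_n$ is countably generated and equals $\sigma(M_{J_n})$. We can therefore choose countable sets $D_1\subset D_2\subset\cdots$ such that $f,f_n\in D_n\subset M_{J_n}$ and $D_n$ separates the points of $Z_n$. Define
$$\phi_n=(d)_{d\in D_n}\colon Z_n\to\mathbb R^{D_n},\qquad\psi_n=(\hat d)_{d\in D_n}\colon\hat\Omega\to\mathbb R^{D_n}.$$
An injective Borel map between Polish spaces has Borel image [11, Corollary 15.2]. Hence the sets $B_n=\psi_n^{-1}(\phi_n(Z_n))$ belong to $\sigma(\hat M)$. They decrease; put $B=\bigcap_nB_n$.

For $\xi\in B$, the points $z_n=\phi_n^{-1}(\psi_n(\xi))$ form a thread, by injectivity of the $\phi_n$. By (7), the function $u=\lim\hat f_n$ equals $\hat f$ on $B$.

Put $a=\inf f$ and $b=\sup f_1$. By Lemma 6, $\hat E$ satisfies (c). Given $t<\lim E(f_n)=\hat E_\delta(u)$, Lemma 5 provides $L\in\mathcal K(\hat M)$ that splits every $B_n$ and has $\hat E_\delta(u_L)>t$. We claim that
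$$\hat E_\delta(u_{L\cap B_n})\ge t\quad\text{for all }n.\tag{8}$$

The set $L\setminus B_n$ belongs to $\mathcal K(\hat M)$, so it is compact. Its image $C=\psi_n(L\setminus B_n)$ is compact and disjoint from $\phi_n(Z_n)$. A closed subset of $\mathbb R^{D_n}$ is a countable intersection of finite unions of closed coordinate half-spaces. Hence $\psi_n^{-1}(C)\in\mathcal K(\hat M_{J_n})$, where $\hat M_{J_n}=\{\hat k:k\in M_{J_n}\}$.

So there are $k_j\in M_{J_n}$ with $\hat k_j\downarrow1_{\psi_n^{-1}(C)}$. In particular, $k_j\downarrow0$ on $\Omega$, while $\hat k_j\ge1$ on $L\setminus B_n$.

Let $g\in M$ satisfy $\hat g\ge u_{L\cap B_n}$. Then $\hat g+(b-a)\hat k_j\ge u_L$. The functions $g+(b-a)k_j$ lie in a single $M_J$ and decrease to $g$. Continuity from above of $E_J$ gives
$$E(g)=\lim_jE\big(g+(b-a)k_j\big)\ge\hat E_\delta(u_L)>t.$$
This proves (8).

Finally, $u_{L\cap B_n}\downarrow u_{L\cap B}\le\hat f$. Lemma 4 and (8) give $E(f)\ge t$, as required.

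If the $E_J$ are semiconvex with common moduli, then $E$ is semiconvex, and (W) follows from Theorem 2. ∎

## 5. Nonconvex Markov processes

Let $0\in I\subset[0,\infty)$. For $s<t$ in $I$, let $P_{s,t}\colon C_b(S)\to C_b(S)$ be increasing, constant preserving and pointwise continuous from above. Assume $P_{s,u}=P_{s,t}P_{t,u}$ for $s<t<u$. Let $E_0$ be an expectation on $C_b(S)$ that is continuous from above. By Lemma 4, these maps extend to $USC_b(S)$ with the same properties.

For $J=\{0=t_0<\dots<t_n\}$ and $v=v_n\in C_b(S^J)$, define recursively
$$
v_{k-1}(x_0,\dots,x_{k-1})=P_{t_{k-1},t_k}\big[v_k(x_0,\dots,x_{k-1},\cdot)\big](x_{k-1}),\qquad E_J(v)=E_0(v_0).\tag{9}
$$
If $0\notin J$, let $E_J$ be the restriction of $E_{J\cup\{0\}}$.

**Corollary 8.** *The recursion* (9) *is well defined. There is exactly one expectation on the bounded measurable functions on $S^I$ that has these marginals, is continuous from above on $M_\delta$ and is inner regular with respect to $M_\delta$.*

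*This expectation is also continuous from below if $I$ is bounded, $E_0$ is convex, each $P_{s,t}$ commutes with the addition of constants, and for some $C\ge0$,*
$$
P_{s,t}(\lambda f+(1-\lambda)g)\le\lambda P_{s,t}f+(1-\lambda)P_{s,t}g+C(t-s)\lambda(1-\lambda)\|f-g\|^2\tag{10}
$$
*for all $f,g\in C_b(S)$ and $\lambda\in[0,1]$.*

*Proof.* We first show that $v_{k-1}$ is upper semicontinuous if $v_k$ is. Let $y_j\to y_\infty$ in $S^k$, and let $x$ be the last coordinate of $y_\infty$. Put
$$w_i=\sup_{i\le j\le\infty}v_k(y_j,\cdot).$$
The parameter set is compact, so $w_i$ is upper semicontinuous. Also $w_i\downarrow v_k(y_\infty,\cdot)$. Hence
$$\limsup_jv_{k-1}(y_j)\le(P_{t_{k-1},t_k}w_i)(x)\downarrow v_{k-1}(y_\infty).$$

Each step of (9) is continuous from above, and therefore so is $E_J$. If $v$ does not depend on $x_k$ for some $k\ge1$, the time $t_k$ can be deleted. For $k=n$ this uses preservation of constants, and for $k<n$ it uses $P_{s,u}=P_{s,t}P_{t,u}$. So the marginals are consistent, and Theorem 3(i) applies.

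For the second assertion, note that (10) extends to $USC_b(S)$. Indeed, the Lipschitz envelopes $\sup_y(f(y)-j\,d(\cdot,y))$ decrease to $f$ as $j\to\infty$ and do not increase supremum distances.

The maps $P_{s,t}$ are increasing and commute with constants, so they are $1$-Lipschitz. The convex expectation $E_0$ also commutes with constants [7, §2]. Backward induction in (9) now shows that every $E_J$ satisfies (1) with $\rho_R(r)=Cr\sup I$. Apply Theorem 3(ii). ∎

**Example.** On $C_b(\mathbb R)$, let
$$Af(x)=\tanh\Big(\max_{|y|\le1}f(x+y)-f(x)\Big).$$
For $0<h\le1$, the map $\mathrm{Id}+hA$ is increasing, fixes constants, commutes with their addition and is continuous from above. Since $\tanh$ is increasing and $\tanh''\ge-1$, it satisfies (10) with $2h$ in place of $C(t-s)$.

The operator $A$ is bounded and Lipschitz. So $(\mathrm{Id}+\frac tnA)^nf$ converges to the solution $P_tf$ of $\dot v=Av$, $v(0)=f$, uniformly in $f$. Thus $P_{s,t}=P_{t-s}$ satisfies all the hypotheses of Corollary 8 on bounded time intervals, with $C=2$. The semigroup is not convex, because its generator $A$ is not.

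## 6. Sharpness

**The order $o(r)$ in Theorem 2 is optimal.** For $0<\varepsilon\le1$, define on $C[0,1]$
$$E(f)=(1-\varepsilon)\int_0^1f\,dx+\varepsilon\min f .$$
This expectation is continuous from above and from below. It satisfies $\Delta_R(r)\le\varepsilon r$, since some $h_i$ has integral at most $\eta$. It also satisfies (1) with the constant function $\rho_R=2\varepsilon$.

The compact sets $K_j=\{0\}\cup[1/j,1]$ increase to $[0,1]$, but $E_\delta(1_{K_j})\le1-\varepsilon$. So there is no capacity extension, however small $\varepsilon$ is.

**The ordinary Fatou property does not suffice in Theorem 1.** On $C([0,1]^2)$, put
$$E(f)=\sup_n\min_{A_n}f,\qquad A_n=\{(k/n,1/n):0\le k\le n\}.$$
By Dini's theorem, $E$ is continuous from above. Since each $A_n$ is finite, (b) holds whenever $(g_n)$ is a constant sequence.

For $K=[0,1]\times\{0\}$, uniform continuity gives $E_\delta(1_K)=1$. Now fix $j$ and choose $a_n\in A_n$ converging to $(1/(2j),0)$. Urysohn's lemma gives a continuous $g\ge1_{K_j\times\{0\}}$ that vanishes at every $a_n$. Hence $E_\delta(1_{K_j\times\{0\}})=0$ for all $j$, and (c) fails.

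**Continuity from below cannot be added to Theorem 3(i).** Take $S=\{0,1\}$, $I=\mathbb N$ and $E_J=\min$. Every marginal is its own capacity extension. But $E_*(X)=\inf X$, which is not continuous from below on $\{0,1\}^{\mathbb N}$. So (W) must be imposed on $E$ itself in part (ii), and not just on each marginal.

**The Polish hypothesis in Theorem 3(i) is necessary.** Let $S=\mathbb Q=\{q_1,q_2,\dots\}$ with its usual topology, and let $I=\mathbb N_0$. The sets
$$F_n=\{(x_0,\dots,x_n)\in\mathbb Q^{n+1}:(x_0-q_i)x_i=1\text{ for }1\le i\le n\}$$
are closed, and the projection of $F_{n+1}$ is dense in $F_n$. The expectations $f\mapsto\inf_{F_n}f$ on $C_b(\mathbb Q^{n+1})$ are therefore consistent, and each is continuous from above.

As functions on $\mathbb Q^I$, the indicators $1_{F_n}$ belong to $M_\delta$ and decrease to $0$, while $E_\delta(1_{F_n})=1$. By Lemma 4, $E$ is not continuous from above.

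This example has two consequences.

1. The space $\mathbb Q$ is Polish in the discrete topology, which has the same Borel sets. So part (i) fails for the arbitrary lattices $M_J$ allowed in part (ii).
2. By Hurewicz's theorem [11, Theorem 21.18], every non-Polish Borel subspace of a Polish space contains a closed copy of $\mathbb Q$, and the example transfers to it. Hence, among Borel subspaces $S$ of Polish spaces, **Theorem 3(i) with $M_J=C_b(S^J)$ holds exactly when $S$ is Polish.**
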